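\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{Z}}
\newcommand{\ds}{\mathbf{s}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\ac}{\sigma_{\rm ac}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\se}{s.e.}

\title{$\widehat{Z}$, Splice Diagrams and a Surgery Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gukov, Katzarkov and Svoboda proved that for a negative definite plumbed
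rational homology sphere, the splice diagram determines the normalized sum of
the $q$-series $\Zhat_\sigma$. We prove this theorem by a single induction,
which changes one framing at a time and ends at the $3$-sphere. The induction
replaces both results on which the original proof rests, namely the formula for
the inverse of a plumbing matrix and the plumbing formula for the Casson--Walker
invariant. The reduction theorem for Seifert manifolds follows as a corollary.
\end{abstract}

\noindent\emph{Key words:} plumbed $3$-manifold; quantum invariant; splice
diagram; Casson--Walker invariant

\section{Introduction}\label{sec:intro}

Links of normal surface singularities are among the few $3$-manifolds whose
quantum invariants can be written in closed form. For those that are rational
homology spheres, Gukov, Pei, Putrov and Vafa \cite{GPPV20} defined $q$-series
$\Zhat_\sigma(q)$, one for each spin$^c$ structure $\sigma$, in terms of a
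plumbing tree. Singularity theory attaches to the same tree a much smaller
object, its splice diagram \cite{EN85,NW05}. The two were connected by Gukov,
Katzarkov and Svoboda \cite{GKS25}, and our goal is to obtain their theorem by
more elementary means.

\subsection{Main results}

Let $Y$ be the $3$-manifold given by a negative definite plumbing tree of
spheres. Write $H=H_1(Y,\ZZ)$ and $Z_0(q)=\sum_\sigma\Zhat_\sigma(q)$, and let
$\lambda(Y)$ be the Casson--Walker invariant, normalized as in \cite{GKS25}
(see Section~\ref{ss:casson}).

\begin{Theorem}[{\cite[Theorem~1.1]{GKS25}}]\label{thm:main}
The splice diagram of $Y$ determines the series
\[
q^{-6\lambda(Y)}Z_0\bigl(q^{|H|}\bigr).
\]
\end{Theorem}

We prove it in an explicit form, Theorem~\ref{thm:explicit}. The idea is to
compare each exponent of the normalized series with a sum over paths in the
plumbing graph. When a framing changes by one, the two quantities obey the same
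three-term recursion. By induction on the number of vertices, their difference
does not depend on the framings. Every tree has framings that present $S^3$, and
for these the difference vanishes because a tree has Euler characteristic one.

The only facts about $\lambda$ that we use are $\lambda(S^3)=0$ and the shape of
Walker's formula for surgery on a knot. These are the two axioms that define
$\lambda$, and the Alexander polynomial term in the second cancels before we
have to compute it. Beyond that, we need the reciprocity law for Dedekind sums
and the expansion of a determinant.

In Section~\ref{sec:seifert}, we deduce the reduction theorem for Seifert
manifolds \cite[Theorem~1.3]{GKS25}. We also show by an example that in
Theorem~\ref{thm:main}, the splice diagram cannot be replaced by the
homeomorphism type of the universal abelian cover.

\subsection{Relation to earlier work}

The proof in \cite{GKS25} is a short deduction from two earlier theorems. The
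first expresses the inverse of the plumbing matrix through the maximal splice
diagram (\cite{EN85}, \cite[Theorem~12.2]{NW05}), and it also underlies the later
study of the exponents in \cite{HNS25}. The second, which is the deeper one,
computes $\lambda(Y)$ from that inverse matrix. It is recorded in
\cite[p.~296]{NN02}, where it is attributed to Ratiu's thesis, with Lescop's
surgery formulas \cite{Les96} as an alternative source. We assume neither
theorem. They come out together, as the quadratic and constant parts of
Proposition~\ref{prop:exponent}, so our contribution is the proof of that
proposition rather than its statement.

From \cite{GKS25} we keep the observation that a contributing lattice vector has
entries $0$ at the vertices of degree two and $\pm1$ at the leaves. Comparing a
graph with the graphs obtained by changing a framing and by deleting a vertex is
familiar from the work of Ozsv\'ath and Szab\'o \cite{OS03}.
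Lemma~\ref{lem:triad} is a direct consequence of Walker's formula, close to the
skein relation of Mullins for double branched covers \cite{Mul93}, and we claim
no novelty for it.

\section{Plumbed manifolds}\label{sec:plumbing}

Since we will delete vertices, we allow the plumbing graph $\Gamma$ to be a
forest, possibly empty. It has $s$ vertices, with degrees $\delta_v$ and integer
framings $m_v$. \emph{Leaves} are the vertices with $\delta_v=1$ and
\emph{nodes} those with $\delta_v\geq3$. The manifold $Y(\Gamma)$ is the result
of surgery on a link in $S^3$ with an $m_v$-framed unknot for each vertex and a
clasp for each edge.

Let $B$ be the negative of the plumbing matrix. Thus $B_{vv}=-m_v$, and for
$v\neq w$ the entry $B_{vw}$ is $-1$ if $v$ and $w$ are adjacent (written
$v\sim w$) and $0$ otherwise. Put
\[
d(\Gamma)=\det B,\qquad \tau(\Gamma)=\Tr B-3s,
\]
with $d(\varnothing)=1$. We call $\Gamma$ \emph{negative definite} if $B$ is
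positive definite. In that case $d(\Gamma)=|H_1(Y(\Gamma))|$.

Given a vertex $x$, let $\Gamma^+$ be the forest obtained by adding $1$ to
$B_{xx}$. If $\Gamma$ is negative definite, so are $\Gamma^+$ and
$\Gamma\setminus x$. For a function $F$ of framed forests, we write
\[
\partial_xF=F(\Gamma^+)-F(\Gamma)-F(\Gamma\setminus x).
\]
Adding $1$ to a diagonal entry of a matrix increases its determinant by the
complementary minor. In particular, $\partial_xd=0$.

\subsection{The $q$-series}

For a rational function $f(z)$, let $\se f(z)$ be the mean of its Laurent
expansions at $0$ and at $\infty$. Let $\Gamma$ be a negative definite tree, and
define the numbers $c(l)$ by
\begin{equation}\label{eq:coeff}
\prod_v\se\bigl(z_v-z_v^{-1}\bigr)^{2-\delta_v}
=\sum_{l\in\ZZ^s}c(l)\prod_vz_v^{l_v}.
\end{equation}
They vanish outside $\delta+2\ZZ^s$, and $c(-l)=c(l)$ because $\sum_v\delta_v$ is
even. The factor of a vertex of degree two is $1$ and that of a leaf is
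$z_v-z_v^{-1}$, so
\begin{equation}\label{eq:support}
c(l)\neq0\quad\Longrightarrow\quad
l_v=0\ \text{ if }\delta_v=2,\qquad l_v=\pm1\ \text{ if }\delta_v=1.
\end{equation}
The spin$^c$ structures on $Y=Y(\Gamma)$ are labeled by the classes
$\sigma\in(\delta+2\ZZ^s)/2B\ZZ^s$. Written out term by term, the principal
value integral that defines $\Zhat_\sigma$ in \cite{GM21,GPPV20} is
\begin{equation}\label{eq:zhat}
\Zhat_\sigma(q)=\sum_{l\in\sigma}c(l)\,q^{((l,B^{-1}l)+\tau(\Gamma))/4}.
\end{equation}
The series $Z_0(q)$ is the same sum taken over all $l$.

\subsection{The Casson--Walker invariant}\label{ss:casson}

Our normalization is $\lambda(Y)=\frac12|H_1(Y)|\,\lambda_W(Y)$, where
$\lambda_W$ is Walker's invariant. The latter is characterized by
$\lambda_W(S^3)=0$ and a surgery formula \cite[Chapters~4 and~5]{Wal92}, which
has the following shape.

Let $X$ be the exterior of a knot in an oriented rational homology sphere. Let
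$(\xi,\eta)$ be a basis of $H_1(\partial X)$, oriented like a (meridian,
longitude) pair, such that $\eta$ is torsion in $H_1(X)$. For coprime $p$, $r$
with $p\neq0$, let $X_{p,r}$ be the Dehn filling along $p\xi+r\eta$. Since
$H_1(X)$ has rank one, $|H_1(X_{p,r})|=n|p|$, where $n=|H_1(X_{1,0})|$. For
$p>0$, Walker's formula reads
\begin{equation}\label{eq:walker}
\lambda_W(X_{p,r})=\lambda_W(X_{1,0})+\kappa\,\frac rp-\ds(r,p).
\end{equation}
Here $\ds(r,p)$ is the Dedekind sum, and $\kappa$ depends only on $X$. We will
not need its value.

We use Dedekind reciprocity \cite{RG72} in the form
\begin{equation}\label{eq:reciprocity}
12\bigl(\ds(r',p')-\ds(r,p)\bigr)=\frac{p^2+p'^2+1}{pp'}-3
\qquad\text{if } p,p'>0,\quad pr'-p'r=1.
\end{equation}
This is the usual law, since the hypothesis gives $\ds(r',p')=\ds(p,p')$ and
$\ds(r,p)=-\ds(p',p)$.

\begin{Lemma}\label{lem:triad}
Write $\lambda(\Gamma)=\lambda(Y(\Gamma))$. For any vertex $x$ of a negative
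definite forest $\Gamma$,
\[
24\,\partial_x\lambda=2\bigl(d(\Gamma)-d(\Gamma\setminus x)\bigr).
\]
\end{Lemma}

\begin{proof}
Let $X$ be the exterior of the knot $x$ in $Y(\Gamma\setminus x)$, and let
$\mu$, $\rho$ be the meridian and longitude of this knot in $S^3$. Then
$Y(\Gamma)$, $Y(\Gamma\setminus x)$ and $Y(\Gamma^+)$ are the fillings along
$B_{xx}\mu-\rho$, along $\mu$, and along the sum of these classes. Let $(p,r)$,
$(p',r')$ and $(p^+,r^+)$ be their coordinates in the basis $(\xi,\eta)$. The
first two classes form an oriented basis, so
\[
pr'-p'r=pr^+-p^+r=p^+r'-p'r^+=1.
\]
The relation $\partial_xd=0$ says that $|p+p'|=|p|+|p'|$. After negating
$(\xi,\eta)$ if necessary, we therefore have $p,p'>0$.

By \eqref{eq:walker}, $24\lambda(X_{p,r})$ equals $-12np\,\ds(r,p)$ plus a
linear function of $(p,r)$, and the linear function cancels in
$\partial_x\lambda$. Denoting the three Dedekind sums by $\ds$, $\ds'$, $\ds^+$
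and applying \eqref{eq:reciprocity} twice, we get
\[
24\,\partial_x\lambda
=12n\bigl(p'(\ds'-\ds^+)-p(\ds^+-\ds)\bigr)
=n\Bigl(\frac{p'^2-p^2}{p+p'}-3(p'-p)\Bigr)
=2(np-np').\qedhere
\]
\end{proof}

\section{$Z_0$ from the splice diagram}\label{sec:splice}

In this section, we write the exponents of $Z_0$ as sums over paths and then
read these sums from the splice diagram. The path joining $v$ and $w$, endpoints
included, is denoted by $[v,w]$. We count $[v,v]=\{v\}$ as a path.

\subsection{Splice diagrams}

\begin{Definition}[\cite{NW05}]
Let $\Gamma$ be a negative definite tree. Its \emph{splice diagram} $\Omega$ is
the tree obtained by suppressing the vertices of degree two, with a weight for
each node $v$ and each edge at $v$. The weight is $d(C)$, where $C$ is the
component of $\Gamma\setminus v$ to which the edge leads. If $\Gamma$ has no
nodes, $\Omega$ is a single edge without weights.
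\end{Definition}

By the splice diagram of $Y$ one may understand that of its minimal plumbing
tree, but we will not need minimality.

Let $v$, $w$ be distinct vertices of $\Omega$, or let $v=w$ be a node. Define
$N_{vw}$ as the product of the weights at the nodes of $[v,w]$ on the edges that
leave this path. In $\Gamma$, edges leave $[v,w]$ only at nodes, and each of them
leads to its own component of $\Gamma\setminus[v,w]$. Since $d$ is multiplicative
over components,
\begin{equation}\label{eq:N}
N_{vw}=d(\Gamma\setminus[v,w]).
\end{equation}

\subsection{The exponents}

For a framed forest $\Gamma$ and a vector $l\in\ZZ^s$, put
\begin{gather*}
Q(\Gamma)=(l,\adj(B)\,l)=-\det\begin{pmatrix}B&l\\ l^{T}&0\end{pmatrix},\\
S(\Gamma)=\sum_{v\neq w}l_vl_w\,d(\Gamma\setminus[v,w])
+\sum_v\bigl(l_v^2+\delta_v-2\bigr)\,d(\Gamma\setminus v).
\end{gather*}
Here $\adj(B)$ is the adjugate matrix, and the first sum runs over ordered pairs
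of vertices in the same component. When a vertex is deleted, we delete the
corresponding entry of $l$.

\begin{Proposition}\label{prop:exponent}
For every negative definite forest and every $l$, we have
$Q+d\tau-S=24\lambda$.
\end{Proposition}

\begin{proof}
Put $R=Q+d\tau-S$, which makes sense for arbitrary framings. We first show that
$R$ obeys the recursion of Lemma~\ref{lem:triad}, and then reduce to the case of
$S^3$.

\smallskip\noindent\emph{The recursion.}
Let $x$ be a vertex of any framed forest $\Gamma$, and write $d=d(\Gamma)$,
$d'=d(\Gamma\setminus x)$. The rule for determinants that gave $\partial_xd=0$
also gives $\partial_xQ=0$. From $\tau(\Gamma^+)=\tau(\Gamma)+1$ and
$\tau(\Gamma\setminus x)=\tau(\Gamma)+3-B_{xx}$, we get
\[
\partial_x(d\tau)=d+(B_{xx}-2)d'.
\]
In $S$, a path through $x$ contributes equally for $\Gamma$ and $\Gamma^+$. The
other paths $P$ are exactly the paths of $\Gamma\setminus x$, and for them
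$d(\Gamma^+\setminus P)=d(\Gamma\setminus P)+d((\Gamma\setminus x)\setminus P)$.
So all that survives in $\partial_xS$ comes from the drop in degree of the
neighbors of $x$:
\[
\partial_xS=\sum_{v\sim x}d(\Gamma\setminus\{x,v\})=B_{xx}d'-d.
\]
The last equality is the expansion of $\det B$ over permutations. As $\Gamma$
has no cycles, a contributing permutation either fixes $x$ or swaps it with a
neighbor. Altogether,
\begin{equation}\label{eq:recursion}
\partial_xR=2(d-d').
\end{equation}

\smallskip\noindent\emph{Reduction to $S^3$.}
We use induction on $s$. For $s=0$ both sides vanish. For $s\geq1$,
Lemma~\ref{lem:triad}, equation \eqref{eq:recursion} and the inductive hypothesis
for $\Gamma\setminus x$ show that $R-24\lambda$ takes the same value on a
negative definite $\Gamma$ as on $\Gamma^+$. Any two negative definite framings
of a forest can be brought to a common one by such steps. It therefore suffices
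to check one negative definite framing of each forest.

Call a framed forest \emph{standard} if $B_{vv}=\delta_v+1$ at one vertex of each
component, its root, and $B_{vv}=\delta_v$ elsewhere. A leaf that is not a root
has framing $-1$, as does an isolated root, and blowing down either leaves a
standard forest. Hence a standard forest blows down to the empty one. It is thus
negative definite, has determinant $1$, and presents $S^3$. We must show that
$R=0$ on it.

\smallskip\noindent\emph{The case of $S^3$.}
Let $x$ be a root, and write the standard forest as $\Gamma^+$. Then $\Gamma$ has
$B_{vv}=\delta_v$ throughout the component $T$ of $x$. So $Bu=0$ for the
indicator vector $u$ of $T$, and $d=d(T)=0$. Deleting a path of $T$ from $\Gamma$
leaves a standard forest, because each remaining piece of $T$ loses exactly one
edge. Deleting any other path leaves $T$ intact. Thus
\[
d(\Gamma\setminus P)=1\quad\text{if }P\subset T,\qquad
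d(\Gamma\setminus P)=0\quad\text{otherwise}.
\]
In particular $d'=1$, so $u$ spans $\ker B$. The matrix $\adj(B)$ is symmetric,
its columns lie in $\ker B$, and its entry at $(x,x)$ is $1$. Hence
$\adj(B)=uu^T$, and
\[
Q(\Gamma)=(l,u)^2,\qquad
S(\Gamma)=(l,u)^2+\sum_{v\in T}(\delta_v-2)=(l,u)^2-2.
\]
This gives $R(\Gamma)=2$. By induction $R(\Gamma\setminus x)=24\lambda(S^3)=0$,
so \eqref{eq:recursion} yields $R(\Gamma^+)=2+0+2(0-1)=0$.
\end{proof}

\subsection{A formula for $Z_0$}

The vertices of degree two do not enter the product \eqref{eq:coeff}. We may
therefore regard $c(l)$ as a function of integer vectors indexed by the vertices
of $\Omega$, and this function depends only on $\Omega$. The next statement thus
implies Theorem~\ref{thm:main}.

\begin{Theorem}\label{thm:explicit}
Let $\Gamma$ be a negative definite tree with splice diagram $\Omega$, and let
$Y=Y(\Gamma)$. Then
\[
q^{-6\lambda(Y)}Z_0\bigl(q^{|H|}\bigr)=\sum_lc(l)\,q^{S_\Omega(l)/4},
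\]
where, with $v$ and $w$ running over the vertices of $\Omega$,
\[
S_\Omega(l)=\sum_{v\neq w}N_{vw}\,l_vl_w
+\sum_{v\ \mathrm{node}}N_{vv}\bigl(l_v^2+\delta_v-2\bigr).
\]
\end{Theorem}

\begin{proof}
Since $|H|=d(\Gamma)$, equation \eqref{eq:zhat} and
Proposition~\ref{prop:exponent} give
\begin{equation}\label{eq:each}
q^{-6\lambda(Y)}\Zhat_\sigma\bigl(q^{|H|}\bigr)
=\sum_{l\in\sigma}c(l)\,q^{(Q+d\tau-24\lambda)/4}
=\sum_{l\in\sigma}c(l)\,q^{S/4}.
\end{equation}
Let $s\geq2$ and $c(l)\neq0$. By \eqref{eq:support}, the product $l_vl_w$
vanishes unless $v$ and $w$ are vertices of $\Omega$, and $l_v^2+\delta_v-2$
vanishes unless $v$ is a node. So $S=S_\Omega(l)$ by \eqref{eq:N}, and it remains
to sum over $\sigma$.

If $s=1$, then $S=l^2-2$ and \eqref{eq:coeff} is $z^2-2+z^{-2}$. The sum of
\eqref{eq:each} over $\sigma$ is then $2q^{1/2}-2q^{-1/2}$, which is the stated
series for a single edge.
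\end{proof}

\begin{Example}
Let $\Omega$ have two nodes, with weights $2,3,7$ and $2,5,11$, where $7$ and
$11$ lie on the edge between the nodes. Let $l_0$, $l_0'$ be the entries of $l$
at the nodes and $l_i$, $l_i'$ those at the adjacent leaves. With
$y=l_0+l_1/2+l_2/3$ and $y'=l_0'+l_1'/2+l_2'/5$, we find
\[
S_\Omega(l)=42y^2+120yy'+110y'^2+\tfrac{1574}{15}
\]
whenever $c(l)\neq0$. The series begins $\frac12q^{55/2}(-1+q-2q^2+\cdots)$.
This agrees with the two manifolds computed in \cite[Section~3.3]{GKS25}, which
have $(|H|,\lambda)=(1,-4)$ and $(17,-9)$.
\end{Example}

\section{Seifert manifolds}\label{sec:seifert}

Let $Y=M(b;(a_1,b_1),\dots,(a_k,b_k))$ be a Seifert manifold over $S^2$ with
$k\geq3$ and $-b+\sum_ib_i/a_i<0$. It has a negative definite star-shaped
plumbing tree whose legs have determinants $a_1,\dots,a_k$. We index the node by
$0$ and the leaves by $1,\dots,k$, and put
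\[
A=a_1\cdots a_k,\qquad A_i=\frac A{a_i},\qquad
\Lambda=6\lambda(Y)+\frac A4\Bigl(k-2-\sum_{i=1}^k\frac1{a_i^2}\Bigr).
\]

\subsection{The reduction theorem}

Let $\LC_A$ be the linear map $t^j\mapsto q^{j^2/4A}$. We write $H=\ZZ^s/B\ZZ^s$
multiplicatively and denote by $g_v$ the class of the $v$-th basis vector. For
$h=\prod_vg_v^{j_v}$, let $h\ac$ be the spin$^c$ structure of the vector with
entries $\delta_v-2+2j_v$.

\begin{Corollary}[{\cite[Theorem~1.3]{GKS25}}]\label{cor:seifert}
Define rational functions $f_h(t)$, $h\in H$, by
\[
\sum_{h\in H}f_h(t)\,h=t^{(k-2)A-\sum_iA_i}\,
\frac{\prod_{i=1}^k\bigl(g_it^{2A_i}-1\bigr)}{\bigl(g_0t^{2A}-1\bigr)^{k-2}}.
\]
Then $\Zhat_{h\ac}\bigl(q^{|H|}\bigr)=q^\Lambda\LC_A(\se f_h(t))$, and
\[
Z_0\bigl(q^{|H|}\bigr)=q^\Lambda\LC_A\Biggl(\se
\frac{\prod_{i=1}^k\bigl(t^{A_i}-t^{-A_i}\bigr)}{\bigl(t^A-t^{-A}\bigr)^{k-2}}
\Biggr).
\]
\end{Corollary}

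\begin{proof}
We have $N_{00}=A$, $N_{0i}=A_i$, and $N_{ij}=A_iA_j/A$ for distinct leaves. Put
$\nu(l)=Al_0+\sum_iA_il_i$. If $c(l)\neq0$, then $l_i^2=1$ at the leaves, so
$S_\Omega(l)+24\lambda(Y)=\nu(l)^2/A+4\Lambda$. Hence \eqref{eq:each} becomes
\[
\Zhat_\sigma\bigl(q^{|H|}\bigr)
=q^\Lambda\LC_A\Bigl(\sum_{l\in\sigma}c(l)\,t^{\nu(l)}\Bigr).
\]
Replacing each function $(z_v-z_v^{-1})^{2-\delta_v}$ in \eqref{eq:coeff} by
$z_v^{\delta_v-2}(g_vz_v^2-1)^{2-\delta_v}$ multiplies the terms with
$l\in h\ac$ by $h$. Now substitute $z_0=t^A$ and $z_i=t^{A_i}$. This commutes
with $\se$, because the factors of the leaves are Laurent polynomials. We obtain
$\sum_{l\in h\ac}c(l)\,t^{\nu(l)}=\se f_h(t)$, which is the first claim. Summing
over $h$ amounts to setting all $g_v=1$, which gives the second.
\end{proof}

\subsection{Universal abelian covers}

Manifolds with the same splice diagram have homeomorphic universal abelian
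covers \cite{Ped11}. In \cite[Corollary~1.2]{GKS25}, the converse is used to
restate Theorem~\ref{thm:main} for manifolds with the same cover. The following
example shows that the converse can fail, and that this restatement should be
read with the hypothesis that the splice diagrams agree.

\begin{Example}
Take $Y_1=M(1;(2,1),(9,1),(18,1))$ and $Y_2=M(1;(3,1),(5,1),(15,1))$. Their
universal abelian covers are the Brieskorn manifolds $\Sigma(2,9,18)$ and
$\Sigma(3,5,15)$ \cite{Neu83}. These are diffeomorphic, each being the circle
bundle of Euler number $-1$ over a surface of genus $4$
\cite[Section~7]{Mil75}. However, by Corollary~\ref{cor:seifert} the normalized
series of $Y_1$ and $Y_2$ are
\[
q^{137/2}\bigl(1-q^7-q^{16}+\cdots\bigr)\qquad\text{and}\qquad
q^{113/2}\bigl(1-q^7-q^{27}+\cdots\bigr).
\]
\end{Example}

\end{document}
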